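\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\To}{\longrightarrow}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\diw}{\operatorname{div}}
\newcommand{\tors}{{\text{\rm tors}}}
\newcommand{\cov}{{\text{\rm f-cov}}}
\newcommand{\sol}{{\text{\rm f-sol}}}
\newcommand{\ab}{{\text{\rm f-ab}}}
\newcommand{\Ad}[2]{#1(\BA_{#2})_{\bullet}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
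                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Finite descent on curves via one Frobenius element]%
      {Finite descent on curves\\ via one Frobenius element}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $C$ be a curve over a number field~$k$ with a non-constant map to
  an abelian variety whose Mordell-Weil group is finite and whose
  Shafarevich-Tate group has trivial divisible subgroup. Stoll proved that
  every adelic point of~$C$ that survives finite abelian descent is rational.
  We give a simpler proof. The earlier arguments depend on theorems of Serre
  about the image of the Galois group acting on the Tate module. We replace
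  these, and the density estimates built on them, by an elementary
  computation with the conjugates of a Galois element under a single
  Frobenius element.
\end{abstract}

\maketitle

\tableofcontents

%==========================================================================

\section{Introduction}

This paper is concerned with a theorem of Stoll~\cite{Stoll} that recovers
the rational points of certain curves from their finite \'etale coverings.

Let $X$ be a smooth projective variety over a number field~$k$, and write
$\Ad{X}{k}$ for its set of adelic points, taken up to connected components
at the infinite places. If $Y \to X$ is a torsor under a finite group scheme,
then each rational point of~$X$ lifts to a twist of~$Y$. Asking the same of an
adelic point, for all torsors under finite abelian group schemes, defines a set
\[ X(k) \subset \Ad{X}{k}^\ab \subset \Ad{X}{k} \,. \]
The result in question, \cite[Thm.~8.6]{Stoll}, is Thm.~\ref{Main} below:

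\smallskip
{\em If a curve $C/k$ admits a non-constant morphism to an abelian variety $A/k$
with $A(k)$ finite and $\Sha(k,A)_{\diw} = 0$, then $\Ad{C}{k}^\ab = C(k)$.}
\smallskip

It extends work of Scharaschkin~\cite{Scharaschkin} and Siksek~\cite{Siksek}
on the Brauer-Manin obstruction. We also prove Stoll's more general version
\cite[Prop.~8.5]{Stoll}, in which the target need not be an abelian variety
and the coverings need not be abelian, see Prop.~\ref{Dom}.

The hypotheses easily imply that a point of $\Ad{C}{k}^\ab$ lies in a
single fiber of~$C \to A$. The difficulty is that it might pick different
points of this fiber at different places. Stoll excludes this by means of
Serre's deep theorem~\cite{SerreLettre} that the image of the Galois group acting
on the torsion points of an abelian variety contains all homotheties
in~$(\hat{\Z}^\times)^d$, for some $d \ge 1$. From it he derives a uniform
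bound for the cohomology of the division fields, and from this an estimate for
the densities of certain sets of places. Porowski~\cite[\S\,2]{Porowski}
follows the same route. The most economical earlier argument that we know
is due to Creutz~\cite[Prop.~3.1]{Creutz}. It keeps the density estimate, but
bases it on an older theorem of Serre~\cite{Serre71}: the group
$H^1(G_\ell, T_\ell)$ is finite, where $G_\ell$ is the image of the Galois
group in the automorphism group of the Tate module~$T_\ell$. That theorem is
proved by viewing $G_\ell$ as an $\ell$-adic Lie group and applying a
vanishing criterion to the cohomology of its Lie algebra.

Our proof uses neither theorem. It involves no Lie theory, no cohomology of the
Galois image, and no estimates of densities. Besides the standard facts about
descent, it needs only Chebotarev's theorem and Weil's theorem on the
eigenvalues of Frobenius, the latter at one place.

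What one has to find is a Galois element that acts trivially on the $N$-torsion
points, for some~$N$, and on which finitely many given cocycles are all nonzero
modulo~$N$. We write such an element down. For $N = m^2$, it is
\[ h = \prod_j \bigl(F^j \sigma^m F^{-j}\bigr)^{f_j} \,, \]
where $\sigma$ is close to the identity, $F$ is a Frobenius element, and
$\sum_j f_j t^j$ is an integral polynomial whose roots are the quotients of the
eigenvalues of~$F$. By the Cayley-Hamilton theorem, $h$ acts trivially
modulo~$m^2$. The values of the cocycles are not destroyed, since the quotients
have absolute value~$1$ and the eigenvalues themselves do not. The idea of
exploiting the absolute values in this way comes from Serre's
paper~\cite{Serre71}; our contribution is to apply it directly in the Galois
group.

Section~\ref{Prel} recalls the definitions and lists the facts that we use.
The computation just sketched is carried out in Section~\ref{Coc}. We apply it
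to abelian varieties in Section~\ref{AbVar} and to curves in
Section~\ref{Curves}. Section~\ref{Disc} says more precisely which parts of
the argument are taken from earlier work.

%==========================================================================

\section{Preliminaries} \label{Prel}

Throughout, $k$ denotes a number field, and curves are smooth, projective and
geometrically connected. We write $\CG_L$ for the absolute Galois group of a
field~$L$. All cocycles are continuous and satisfy
$c(\sigma\tau) = c(\sigma) + \sigma c(\tau)$.

For a smooth projective $k$-variety~$X$, put
\[ \Ad{X}{k} = \prod_{v \text{ finite}} X(k_v)
                \times \prod_{v \text{ real}} \pi_0(X(k_v)) \,. \]
As in the errata to~\cite{Stoll}, complex places are ignored; for geometrically
connected~$X$ they would contribute a single point.

Let $Y \to X$ be a torsor under a finite \'etale $k$-group scheme~$G$.
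Its fibers over the components of a point $P = (P_v) \in \Ad{X}{k}$ define
an element of $\prod_v H^1(k_v, G)$. One says that $P$ {\em survives} the torsor
if this element comes from~$H^1(k,G)$, or equivalently, if $P$ lifts to a twist
of~$Y$. The points that survive all such torsors, all those with $G$ solvable,
and all those with $G$ abelian form the sets
\[ \Ad{X}{k}^\cov \subset \Ad{X}{k}^\sol \subset \Ad{X}{k}^\ab \,, \]
each of which contains~$X(k)$. A morphism $X' \to X$ maps each of these sets
for~$X'$ into the corresponding set for~$X$, because pulling back a torsor
does not change its fibers.

Now let $A$ be an abelian variety over~$k$, with Tate module
\[ T = \varprojlim_n A[n] = \prod_\ell T_\ell \,. \]
Let $K/k$ be a finite extension. We use the following classical facts.
\begin{itemize}\addtolength{\itemsep}{1mm}
  \item[(a)] (Chebotarev) If $S$ is a set of finite places of~$k$ of density~$1$,
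        then the decomposition groups of the places of~$\bar{k}$ above~$S$
        have dense union in~$\CG_k$.
  \item[(b)] (Weil) Let $F \in \CG_K$ be a Frobenius element at a place of good
        reduction for~$A$ whose residue field has $q$ elements. For $\ell \nmid q$,
        the characteristic polynomial of~$F$ on~$T_\ell$ lies in~$\Z[t]$ and is
        independent of~$\ell$, and its complex roots have absolute
        value~$\sqrt{q}$. See \cite[\S\S\,19, 21]{Mumford}
        and~\cite[\S\,1]{SerreTate}.
  \item[(c)] The group $A(K)_\tors$ and the $n$-Selmer groups of~$A$ are finite.
        See~\cite[Part~C]{HindrySilverman}.
\end{itemize}

For a field $L \supset k$, the Kummer map $\delta_n : A(L) \to H^1(L, A[n])$
sends a point to the class of its fiber under multiplication by~$n$. Its kernel
is~$nA(L)$, and its image is the kernel of $H^1(L,A[n]) \to H^1(L,A)$.
Since the groups $A[n]$ are finite, we have
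$H^1(L,T) = \varprojlim H^1(L,A[n])$ by \cite[Cor.~2.7.6]{NSW}. This gives
a homomorphism
\[ \delta : A(L) \To H^1(L, T) \qquad\text{with kernel}\quad \bigcap_n nA(L) \,. \]
If $L$ is a finite extension of~$\Q_p$, then $A(L)$ is profinite, and so
$\delta$ is injective. Hence it is also injective when $L$ is a number field.
If $L = \R$, the kernel is the identity component~$A(\R)^0$, which is divisible
and of finite index.

The next two lemmas are standard, compare \cite[\S\,2 and Cor.~6.2]{Stoll}.

\begin{Lemma} \label{Class}
  For each $P \in \Ad{A}{k}^\ab$, there is a class $\xi \in H^1(k,T)$ that
  restricts to $\delta(P_v)$ at every place~$v$. If $\xi = \delta(Q)$ with
  $Q \in A(k)$, then $P = Q$ in~$\Ad{A}{k}$.
\end{Lemma}

\begin{Proof}
  Consider the set of classes in $H^1(k,A[n])$ that restrict to~$\delta_n(P_v)$
  for all~$v$. It is non-empty, since $P$ survives multiplication by~$n$, and it
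  is finite, since it lies in the $n$-Selmer group. These sets form an inverse
  system, and we take $\xi$ in its limit. The second assertion follows from the
  description of the kernel of~$\delta$ over~$k_v$.
\end{Proof}

\begin{Lemma} \label{RankZero}
  If $A(k)$ is finite and the maximal divisible subgroup $\Sha(k,A)_{\diw}$
  of~$\Sha(k,A)$ is trivial, then $\Ad{A}{k}^\ab = A(k)$.
\end{Lemma}

\begin{Proof}
  Let $P$ and $\xi = (\xi_n)$ be as in Lemma~\ref{Class}. The images $s_n$ of
  the~$\xi_n$ in $H^1(k,A)$ lie in~$\Sha(k,A)$ and satisfy $m s_{mn} = s_n$.
  So they generate a divisible subgroup and must vanish. Therefore the sets
  $\{Q \in A(k) : \delta_{n!}(Q) = \xi_{n!}\}$ are non-empty. They are finite and
  decrease with~$n$, so they have a common element~$Q$. Then $\xi = \delta(Q)$
  and $P = Q$.
\end{Proof}

%==========================================================================

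\section{A result on cocycles} \label{Coc}

In this section, $\Gamma$ is a profinite group, $\Sigma$ is a finite non-empty
set of primes, and $M = \prod_{\ell \in \Sigma} M_\ell$, where $M_\ell$ is a
free $\Z_\ell$-module of finite rank with a continuous linear action of~$\Gamma$.

\begin{Proposition} \label{Key}
  Assume that some $F \in \Gamma$ has the same characteristic polynomial
  $\chi \in \Z[t]$ on every~$M_\ell$, and that the complex roots of~$\chi$ all
  have the same absolute value, which is greater than~$1$.
  Let $c_1, \dots, c_r : \Gamma \to M$ be cocycles such that the set
  \[ D = \{\sigma \in \Gamma : c_i(\sigma) \in (\sigma - 1)M \text{ for some $i$}\} \]
  is dense in~$\Gamma$. Then the class of one of the~$c_i$ in $H^1(\Gamma, M)$
  has finite order.
\end{Proposition}

\begin{Proof}
  A nonzero polynomial $p \in \Z[t]$ whose roots lie on the unit circle is
  coprime to~$\chi$ in~$\Q[t]$. Since $\chi(F) = 0$ on~$M$, there are then
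  $b \in \Z[t]$ and an integer $d \neq 0$ such that
  \begin{equation} \label{Bezout}
    b(F)\,p(F) = d \quad\text{on~$M$.}
  \end{equation}
  Taking $p = t-1$, we can write $d\,c_i(F) = (F-1)x_i$ with $x_i \in M$.
  Replace $c_i$ by the cocycle $\sigma \mapsto d\,c_i(\sigma) - (\sigma-1)x_i$.
  This does not affect the conclusion and can only enlarge~$D$. So we may assume
  that $c_i(F) = 0$ for all~$i$, and hence that
  \begin{equation} \label{Equiv}
    c_i(F \tau F^{-1}) = c_i(F\tau) = F c_i(\tau) \quad\text{for all $\tau \in \Gamma$.}
  \end{equation}
  We will show that one of the~$c_i$ is now zero. By approximating a given
  $h \in \Gamma$ by elements of~$D$, we see that for every $N \ge 1$,
  \begin{equation} \label{Hyp}
    \text{if $h$ acts trivially on $M/NM$, then $c_i(h) \in NM$ for some~$i$.}
  \end{equation}

  Put $n = \prod_{\ell \in \Sigma} \ell^2$, and let $U \subset \Gamma$ be the open
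  subgroup acting trivially on~$M/nM$. In (i) and~(ii), we fix $\sigma \in U$ and
  let $m$ be a power of~$n$.

  \medskip
  (i) {\em There is $u \in \Aut(M)$ such that $\sigma^m - 1 = m u (\sigma-1)$
  on~$M$ and $c_i(\sigma^m) = m u\,c_i(\sigma)$ for all~$i$.}

  Both formulas hold when $1 + \sigma + \dots + \sigma^{m-1} = mu$. By the
  binomial theorem, this is the case for
  \[ u = \sum_{j=1}^m \binom{m-1}{j-1} \frac{(\sigma-1)^{j-1}}{j} \,. \]
  We have $\sigma - 1 \in n\End(M)$, and $n^{j-1}/j \in \ell\Z_\ell$ for $j \ge 2$
  and $\ell \in \Sigma$. Thus $u \equiv 1 \bmod \ell$ on each~$M_\ell$, so $u$ is
  an automorphism.

  \medskip
  (ii) {\em We have $c_i(\sigma) = 0$ for some~$i$.}

  Let $\alpha_1, \dots, \alpha_s$ be the roots of~$\chi$, with multiplicities,
  and set
  \[ f = \prod_{1 \le \mu, \nu \le s} (\alpha_\mu t - \alpha_\nu) = \sum_j f_j t^j \,. \]
  By symmetry, $f \in \Z[t]$. Up to a nonzero constant factor, $f$ is the
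  characteristic polynomial of conjugation by~$F$ on each $\End(M_\ell)$. So by
  the Cayley-Hamilton theorem,
  \begin{equation} \label{CH}
    \sum_j f_j\,F^j Y F^{-j} = 0 \quad\text{for all $Y \in \End(M)$.}
  \end{equation}
  Let $\Gamma_m$ be the subgroup of those $\tau \in \Gamma$ for which $\tau - 1$
  and all $c_i(\tau)$ are divisible by~$m$. The identities
  \begin{align*}
    \tau\tau' - 1 &= (\tau - 1) + (\tau' - 1) + (\tau - 1)(\tau' - 1) \,, \\
    c_i(\tau\tau') &= c_i(\tau) + c_i(\tau') + (\tau - 1)\,c_i(\tau')
  \end{align*}
  show that modulo~$m^2$, the maps $\tau \mapsto \tau - 1$ and $c_i$ are
  homomorphisms on~$\Gamma_m$. By (i) and~\eqref{Equiv}, the elements
  $F^j \sigma^m F^{-j}$ lie in~$\Gamma_m$. Therefore
  \[ h = \prod_j \bigl(F^j \sigma^m F^{-j}\bigr)^{f_j} \]
  (with the factors in any order) satisfies, by \eqref{CH} and~\eqref{Equiv},
  \begin{align*}
    h - 1  &\equiv \sum_j f_j\,F^j (\sigma^m - 1) F^{-j} = 0 && \bmod m^2 \,, \\
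    c_i(h) &\equiv \sum_j f_j\,F^j c_i(\sigma^m) = m f(F)\,u\,c_i(\sigma) && \bmod m^2 \,.
  \end{align*}
  Now \eqref{Hyp} with $N = m^2$ gives $f(F)\,u\,c_i(\sigma) \in mM$ for some~$i$.
  The roots of~$f$ lie on the unit circle, so we can take $b$ and~$d$ as
  in~\eqref{Bezout} for $p = f$; they do not depend on~$m$. Applying first $b(F)$
  and then~$u^{-1}$, we find that $d\,c_i(\sigma) \in mM$. Some index~$i$ occurs
  for infinitely many powers $m$ of~$n$, and for this index, $c_i(\sigma) = 0$.

  \medskip
  (iii) {\em One of the $c_i$ is zero.}

  By~(ii), the finitely many closed subgroups $H_i = \{\tau : c_i(\tau) = 0\}$
  cover the open set~$U$. So some~$H_i$ has an interior point and is therefore
  open. Since $c_i$ is constant on the cosets~$\tau H_i$, it takes only finitely
  many values. By~\eqref{Equiv}, $F$ permutes these values, so they are fixed
  by~$F^e$ for some $e \ge 1$. But $F^e - 1$ is injective on~$M$
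  by~\eqref{Bezout}. Hence $c_i = 0$.
\end{Proof}

\begin{Remark}
  If the $M_\ell$ have rank one and $\chi = t - q$, then $f = q(t-1)$, and $h$ is
  the commutator of $F$ and~$\sigma^{mq}$. In this case, step~(ii) amounts to the
  familiar fact that a commutator of two affine maps of a line is a translation.
\end{Remark}

%==========================================================================

\section{Finite subschemes of abelian varieties} \label{AbVar}

We return to an abelian variety $A/k$ with Tate module~$T$. The following
lemma will allow us to work with finitely many primes~$\ell$.

\begin{Lemma} \label{Tors}
  Let $K/k$ be a finite extension, and let $\eta \in H^1(K,T)$. If the image
  of~$\eta$ in $H^1(K,T_\ell)$ has finite order for every~$\ell$, then
  $\eta \in \delta(A(K)_\tors)$.
\end{Lemma}

\begin{Proof}
  The connecting homomorphism of the exact sequence
  \[ 0 \To T \stackrel{N}{\To} T \To A[N] \To 0 \]
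  is the restriction of~$\delta$ to~$A(K)[N]$. Indeed, if $(y_n) \in T$ lifts
  $x \in A(K)[N]$, then it sends $x$ to the class of
  $\sigma \mapsto (\sigma y_{Nn} - y_{Nn})_n$, and $n y_{Nn} = x$.
  So the torsion subgroup of $H^1(K,T) = \prod_\ell H^1(K,T_\ell)$ is the finite
  group $\delta(A(K)_\tors)$. In particular, almost all of the factors are
  torsion-free. Hence almost all components of~$\eta$ vanish, and $\eta$ has
  finite order.
\end{Proof}

\begin{Theorem} \label{ZeroDim}
  Let $Z \subset A$ be a finite subscheme. If $P \in \Ad{A}{k}^\ab$ satisfies
  $P_v \in Z(k_v)$ for all $v$ in a set~$S$ of finite places of density~$1$,
  then $P \in Z(k)$.
\end{Theorem}

\begin{Proof}
  Let $\xi \in H^1(k,T)$ be a class attached to~$P$ by Lemma~\ref{Class}.
  Choose a finite Galois extension $K/k$ such that
  $Z(\bar{k}) = \{z_1, \dots, z_r\} \subset A(K)$, and put
  \[ \eta_i = \res_{K/k} \xi - \delta(z_i) \in H^1(K,T) \,. \]
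  We claim that some $\eta_i$ lies in~$\delta(A(K))$. If not, then by
  Lemma~\ref{Tors} there is a finite set~$\Sigma$ of primes such that each
  $\eta_i$ has an image of infinite order in~$H^1(K,M)$, where
  $M = \prod_{\ell \in \Sigma} T_\ell$. Let $c_i$ be a cocycle representing this
  image. We check the hypotheses of Prop.~\ref{Key} for $\Gamma = \CG_K$.

  By~(b), we can take for~$F$ a Frobenius element at any place of good reduction
  not above~$\Sigma$. Next, let $\sigma \in \CG_K$ lie in the decomposition group
  of a place of~$\bar{k}$ above some $v \in S$, and let $w$ be the induced place
  of~$K$. Then $P_v = z_i$ in~$A(K_w)$ for some~$i$. So $\eta_i$ restricts to zero
  on the group~$\CG_{K_w}$, which contains~$\sigma$, and therefore
  $c_i(\sigma) \in (\sigma - 1)M$. Such elements~$\sigma$ are dense in~$\CG_K$
  by~(a), because $\CG_K$ is open in~$\CG_k$. Now Prop.~\ref{Key} says that the
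  class of some~$c_i$ has finite order. This contradiction proves the claim.

  Thus $\res_{K/k} \xi = \delta(Q)$ for some $Q \in A(K)$. The left hand side is
  fixed by $\Gal(K/k)$, and $\delta$ is injective and equivariant, so $Q \in A(k)$.
  Since $A(K)_\tors$ is finite, $T^{\CG_K} = 0$, and so $\res_{K/k}$ is injective
  by the inflation-restriction sequence. We obtain $\xi = \delta(Q)$, whence
  $P = Q$ by Lemma~\ref{Class}. Looking at any one place in~$S$ shows that
  $Q \in Z(k)$.
\end{Proof}

This is \cite[Thm.~3.11]{Stoll}. The statement there is phrased in terms of the
class~$\xi$, and the proof above gives that form as well.

%==========================================================================

\section{Finite descent on curves} \label{Curves}

To pass from a Jacobian back to the curve at the real places, we need a
classical observation.

\begin{Lemma} \label{Real}
  Let $C$ be a curve over~$\R$ with Jacobian~$J$, and let $x, y \in C(\R)$.
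  If $[x - y] \in J(\R)^0$, then $x$ and~$y$ lie on the same component of~$C(\R)$.
\end{Lemma}

\begin{Proof}
  The group $J(\R)^0$ is divisible, and since $C(\R) \neq \emptyset$, every point
  of~$J(\R)$ is represented by a divisor defined over~$\R$. So
  $x - y = 2E + \diw(g)$ with such a divisor~$E$ and $g \in \R(C)^\times$.
  The component of~$x$ is a circle. If it did not contain~$y$, then $g$ would
  change sign exactly once along this circle, which is impossible.
\end{Proof}

\begin{Theorem} \label{ZeroDimC}
  Let $Z$ be a finite subscheme of a curve $C/k$ of positive genus.
  If $P \in \Ad{C}{k}^\ab$ satisfies $P_v \in Z(k_v)$ for all $v$ in a set of
  finite places of density~$1$, then $P \in Z(k)$.
\end{Theorem}

\begin{Proof}
  Choose a finite extension $K/k$ with $C(K) \neq \emptyset$, taking $K = k$ if
  possible. A point of~$C(K)$ defines an embedding of~$C_K$ into its
  Jacobian~$J_K$. This corresponds to a $k$-morphism $\iota : C \to A$, where the
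  abelian variety $A = R_{K/k} J_K$ is the restriction of scalars. The embedding
  $C_K \to J_K$ factors through~$\iota_K$, so $\iota$ is a closed immersion.

  Applying Thm.~\ref{ZeroDim} to $\iota(Z)$ and~$\iota(P)$, we find $z \in Z(k)$
  such that $\iota(P) = \iota(z)$ in~$\Ad{A}{k}$. This gives $P_v = z$ at all
  finite places. It also shows that $C(k) \neq \emptyset$, so that $K = k$
  and~$A = J$. Lemma~\ref{Real} then gives the equality at the real places.
\end{Proof}

\begin{Proposition} \label{Dom}
  Let $\phi : C \to X$ be a non-constant $k$-morphism from a curve to a smooth
  projective variety, and let $*$ be one of $\cov$, $\sol$, $\ab$.
  If $\Ad{X}{k}^* = X(k)$, then $\Ad{C}{k}^* = C(k)$.
\end{Proposition}

\begin{Proof}
  Let $P \in \Ad{C}{k}^*$. Then $\phi(P)$ is a point $x \in X(k)$, and at every
  finite place, $P_v$ lies on the finite scheme $Z = \phi^{-1}(x)$. If $C$ has
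  positive genus, then $P \in Z(k) \subset C(k)$ by Thm.~\ref{ZeroDimC}.

  If $C$ has genus zero, we show that $P$ cannot exist. In this case $C$ is
  geometrically simply connected, so all torsors under finite group schemes come
  from~$\Spec k$, and $\Ad{C}{k}^* = \Ad{C}{k}$. Fix a finite place~$v$. The set
  $C(k_v)$ is non-empty, hence infinite. So by changing $P$ at~$v$ only, we obtain
  $P' \in \Ad{C}{k}^*$ with $\phi(P'_v) \neq \phi(P_v)$. Then $\phi(P)$
  and~$\phi(P')$ are rational points that differ at~$v$ and agree at the other
  finite places, which is absurd.
\end{Proof}

\begin{Remark}
  Stoll calls $X$ {\em good} if the closure of~$X(k)$ in~$\Ad{X}{k}$
  is~$\Ad{X}{k}^\cov$, and {\em very good} if it is~$\Ad{X}{k}^\ab$. Finite sets
  are closed, and $\phi$ has finite fibers. So Prop.~\ref{Dom} contains the
  statement made in the introduction of~\cite{Stoll}: if $X$ is (very) good with
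  finitely many rational points, then so is~$C$.
\end{Remark}

We can now deduce the main theorem. We write $\Ad{C}{k}^{\Br}$ for the set of
points in~$\Ad{C}{k}$ that are orthogonal to the Brauer group of~$C$.

\begin{Theorem} \label{Main}
  Suppose that the curve $C/k$ admits a non-constant $k$-morphism to an abelian
  variety~$A$ with $A(k)$ finite and $\Sha(k,A)_{\diw} = 0$. Then
  \[ \Ad{C}{k}^\ab = C(k) \,. \]
  Consequently $\Ad{C}{k}^{\Br} = C(k)$; in particular, if $C$ has no rational
  points, then the Brauer-Manin obstruction accounts for this.
\end{Theorem}

\begin{Proof}
  The first equality follows from Lemma~\ref{RankZero} and Prop.~\ref{Dom}.

  For the consequence, and only there, we use the descent theory of
  Colliot-Th\'el\`ene and Sansuc as extended by
  Skorobogatov~\cite[\S\,6.1]{Skorobogatov}: on a smooth projective geometrically
  connected variety, an adelic point orthogonal to the Brauer group lifts to a
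  twist of every torsor under a group of multiplicative type. Finite abelian
  $k$-group schemes are of this type, so
  $C(k) \subset \Ad{C}{k}^{\Br} \subset \Ad{C}{k}^\ab$.
\end{Proof}

%==========================================================================

\section{Discussion} \label{Disc}

Thms.\ \ref{ZeroDim}, \ref{ZeroDimC} and~\ref{Main} and Prop.~\ref{Dom} are
Stoll's results, and the plan of reducing them to finite subschemes of abelian
varieties is his. We have shortened this reduction a little. Since $C$ is
embedded over~$k$ into a restriction of scalars, only the functoriality of the
descent sets is needed, and not the description of all abelian coverings of~$C$
in~\cite[Thm.~6.4]{Stoll}. Versions of Lemma~\ref{Tors} appear in
\cite[\S\,2]{Stoll}, \cite[\S\,2]{Porowski} and~\cite[\S\,3]{Creutz}, and
Creutz also uses it to pass to finitely many primes~$\ell$.

The new part is the proof of Prop.~\ref{Key}. In the approach of~\cite{Stoll}, it
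takes the place of the theorem on homotheties, of Lemmas 3.1 and~3.3--3.5, and of
the counting argument in Prop.~3.6. In the approach of~\cite{Creutz}, it takes
the place of the finiteness of $H^1(G_\ell, T_\ell)$, of the passage through the
division fields, and of the counting argument. These approaches also yield
results that we neither need nor reprove, such as a bound for the exponent of
$H^1(k(A[N])/k, A[N])$ independent of~$N$ in the first case, and statements over
function fields in the second.

Finally, we explain the debt to~\cite{Serre71}. Serre applies his vanishing
criterion to the logarithm of a Frobenius element, and he verifies its hypothesis
using the absolute values of the eigenvalues. Our steps (i) and~(ii) can be seen
as a finite counterpart of this argument in degree one: $(\sigma^m - 1)/m$
approximates $\log \sigma$, and multiplication in~$\Gamma_m$ modulo~$m^2$
approximates addition in the Lie algebra. Chebotarev's theorem only concerns
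finite quotients of the Galois group, so the approximation is all that is
required. This is why the Lie algebra and its cohomology can be left out.

%==========================================================================

\end{document}
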